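\documentclass[11pt]{amsart}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BD}{\mathbb{D}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\IH}{\mathrm{IH}}
\newcommand{\Prim}{\mathrm{Prim}}
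\newcommand{\Sec}{\mathrm{Sec}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}

\begin{document}
\title[Stabilization, secant varieties, and a Macdonald formula]{Cohomological stabilization, secant varieties, and a Macdonald formula in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a sufficiently positive vector bundle on a nonsingular projective variety $X$. We prove a G\"ottsche-type product formula for the intersection cohomology of the linear system of $E$, with coefficients in any tensor construction on the vanishing cohomology. The formula is exact in every cohomological degree. Its only inputs are the Betti numbers of $X$ and one universal series depending on $\dim X$ and $\mathrm{rk}\,E$. It is the value at the zero section of a Macdonald formula that holds for zero loci of any dimension with arbitrary singularities. The same series determines the intersection cohomology of the higher secant varieties of $X$. This answers a question of Pi--Shen--Si--Zhang on the stabilization of refined BPS invariants, which is the case of exterior powers on a del Pezzo surface.
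\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Varieties in this introduction are complex. The proofs take place over finite fields.

\subsection{Linear systems and local systems}\label{sec0.1}

Let $X$ be a connected nonsingular projective variety of dimension $n$, and let $E$ be a vector bundle on $X$ of rank $c$ with $0<c<n$. We set
\[
d:=n-c,\qquad W:=H^0(X,E),\qquad |E|:=\BP(W).
\]
A section $f\in W$ has a zero scheme $X_f$. Over the open subset $U\subset |E|$ where $X_f$ is nonsingular of dimension $d$, the groups $H^d(X_f,\BQ)$ form a local system $\CL$. The \emph{vanishing cohomology} $V\subset\CL$ is the orthogonal complement of the monodromy invariants.

When $X$ is a del Pezzo surface and $E$ is an ample line bundle, the numbers
\begin{equation}\label{BPS}
n^{i,j}_E:=\dim \IH^j(|E|,\wedge^i\CL)
\end{equation}
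are the refined BPS invariants of the local surface \cite{MS,PSSZ}. Pi--Shen--Si--Zhang \cite{PSSZ} showed that they stabilize as $E$ becomes positive, and that the limit is a product resembling G\"ottsche's formula \cite{Go}. Their argument passes through compactified Jacobians and the Macdonald formula for planar curves \cite{MY,MiSh}. In their closing remarks they ask for a direct explanation of the stabilization in terms of perverse sheaves.

Since then, Zhao has proved the $P=C$ conjecture \cite{Zh2} and the GV/PT correspondence \cite{Zh1} for del Pezzo surfaces. These results also rest on moduli of sheaves, and so they are specific to exterior powers and to curves on surfaces. We show that stabilization requires neither restriction.

For a partition $\lambda$ we define a local system $V_\lambda$ on $U$. If $d$ is even, it is given by the irreducible representation of $\mathrm{O}(V)$ labelled by $\lambda$. If $d$ is odd, it is given by the irreducible representation of $\mathrm{Sp}(V)$ labelled by the \emph{transpose} of $\lambda$. For curves, $V_{(i)}$ is thus the primitive part of $\wedge^iV$. Let $h$ be the hyperplane class, and put
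\[
\Prim^j(|E|,V_\lambda):=\IH^j(|E|,V_\lambda)\big/h\cdot\IH^{j-2}(|E|,V_\lambda).
\]
By hard Lefschetz, these groups determine the intersection Betti numbers in all degrees. We record them in the polynomial
\[
\Pi_\lambda(t):=(-1)^{d|\lambda|}\sum_j\dim\Prim^j(|E|,V_\lambda)\,(-t)^j.
\]

We call $E$ \emph{$m$-positive}, for an integer $m\geq1$, if the following hold.
\begin{enumerate}
\item[(a)] The map $W\to H^0(E|_Z)$ is onto for every finite subscheme $Z\subset X$ of length at most $2m$.
\item[(b)] We have $\mathrm{rk}\,V\geq 2m$, and the monodromy is Zariski dense in $\mathrm{O}(V)$ or $\mathrm{Sp}(V)$.
\end{enumerate}
Every bundle becomes $m$-positive after twisting by a high power of an ample line bundle; see Section \ref{sec4.1}. Condition (a) holds for the $k$-th power of a very ample line bundle once $k\geq 2m-1$.

\subsection{A G\"ottsche formula in every dimension}

Let $s_\lambda$ and $h_k$ be the Schur functions and the complete symmetric functions in variables $y=(y_1,y_2,\dots)$. Let $\Exp$ be the plethystic exponential, which turns sums into products and sends a monomial $z$ in $t^{\pm1},y$ to $(1-z)^{-1}$. With $b_i:=b_i(X)$, define
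\begin{align*}
P_X(t)&:=\sum_i b_i(-t)^i,\\
A_X(t)&:=t^{-d}\Big(P_X(t)-\sum_{i\leq d}b_i(-t)^i-\sum_{i<d}b_i(-t)^{2d-i}\Big).
\end{align*}

\begin{thm}[Universal stabilization]\label{thm0.1}
For each pair $0<c<n$ there is a symmetric power series $L_{n,c}(t,y)$ in $y$, with coefficients in $\BZ[t]$, which has the following property. For every $X$ of dimension $n$ and every $m$-positive $E$ of rank $c$, we have
\[
\sum_\lambda \Pi_\lambda(t)\,s_\lambda(y)=\Exp\Big(A_X(t)\,h_1-h_2+P_X(t)\,L_{n,c}(t,y)\Big)
\]
in degrees at most $m$ in $y$. The series begins with
\[
L_{n,c}=(1+t^2+\cdots+t^{2c-2})\,h_2+(\text{terms of degree at least }3).
\]
\end{thm}

No bound is imposed on the cohomological degree. In particular, for $|\lambda|\leq m$ and $j\leq\dim|E|$, the number $\dim\IH^j(|E|,V_\lambda)$ depends only on $\lambda,j,n,c$ and the Betti numbers of $X$. Taking $c=n-1$, we see that the numbers \eqref{BPS} stabilize to an infinite product for complete intersection curves in any $X$, for instance in a compact Calabi--Yau threefold.

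\subsection{The Macdonald formula}

Theorem \ref{thm0.1} follows from a statement about individual sections. For an integral planar curve, the Macdonald formula \cite{MY,MiSh} expresses the stalks of $\IC(\wedge^i\CL)$ by counting finite subschemes of the curve. In Section \ref{sec2} we construct a universal weighting of finite subschemes, which we call a \emph{density}. With this weighting the formula holds in general. Over a finite field it reads
\begin{equation}\label{intro-mac}
\sum_\lambda \pm\,\mathrm{tr}\big(\mathrm{Frob}\mid \IC(V_\lambda)_f\big)\,s_\lambda(y)
=\mathrm{const}\cdot\sum_{Z\subset X_f}(\text{density of }Z),
\end{equation}
where the constant depends only on $X$. The precise statement is Theorem \ref{thm4.1}. It holds for \emph{every} $f\in W$, so $X_f$ may be non-reduced or have excess dimension.

This is the direct explanation of stabilization. The primitive cohomology of $|E|$ is the stalk of an intersection complex on $W$ at $f=0$. The zero scheme of that section is $X$ itself, whatever $E$ is. Hence the right-hand side of \eqref{intro-mac} becomes a weighted count of all finite subschemes of $X$.

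For exterior powers on a surface, the density can be taken to be constant, and we obtain G\"ottsche's product.

\begin{cor}\label{cor0.2}
We have $L_{2,1}(t;y_1,0,0,\dots)=\sum_{i\geq2}t^{i-2}y_1^i$. Consequently, let $E$ be an $m$-positive line bundle on any surface. For $i\leq m$ and $j\leq\dim|E|$, the number $n_E^{i,j}$ is the $q^it^j$-coefficient of
\[
\frac{(1-qt^{-1})(1-qt)}{1-t^2}\prod_{k\geq1}
\frac{(1+q^kt^{k-1})^{b_1}(1+q^kt^{k+1})^{b_1}}{(1-q^kt^{k-2})(1-q^kt^k)^{b_2}(1-q^kt^{k+2})}.
\]
\end{cor}

For a del Pezzo surface this is the series $H(q,t)$ of \cite{PSSZ}.

\subsection{Secant varieties}

For a finite subscheme $Z$ of length at most $2m$, condition (a) gives a subspace
\[
\langle Z\rangle:=H^0(E|_Z)^\vee\subset W^\vee.
\]
For $k\leq m$, let $\Sigma_k\subset W^\vee$ be the closure of the union of the $\langle Z\rangle$ over all reduced $Z$ of length $k$. It is the cone over a projective variety $\Sec_k$. When $E$ is a line bundle, $\Sec_k$ is the variety of $k$-secant $(k-1)$-planes to $X$. A general point of $\Sec_k$ determines $Z$. Therefore the irreducible representation $\rho_\lambda$ of $\mathfrak{S}_k$ defines a local system on a dense open subset of $\Sec_k$.

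\begin{thm}\label{thm0.3}
Assume that $E$ satisfies \emph{(a)}, and let $1\leq k=|\lambda|\leq m$. Then
\[
\sum_j\dim\Prim^j(\Sec_k,\rho_\lambda)\,(-1)^j\,t^{k(n+c)-j}
\]
is the $s_\lambda$-coefficient of the right-hand side in Theorem \ref{thm0.1}. In particular, for given $n$, $c$ and $k$, the intersection Betti numbers of $\Sec_k$ depend only on the Betti numbers of $X$.
\end{thm}

\subsection{Method and related work}

In dimension at least three, Hilbert schemes of points are singular and reducible in general, and we make no attempt to resolve them. Instead we use the idea of Kazhdan and Lusztig \cite{KL1,KL2} that an intersection complex is characterized by self-duality and a bound on weights. The density solves a recursion of this kind on punctual Hilbert schemes. The key point is that the weight bound survives the Euler product. This computes the intersection complexes of the cones $\Sigma_k$. The Fourier transform, whose relation with vanishing cohomology goes back to Brylinski \cite{Bry}, carries them to the complexes $\IC(V_\lambda)$.

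The use of vector bundles over Hilbert schemes to compute BPS invariants is due to Katz--Klemm--Vafa \cite{KKV}, and it is central to \cite{PSSZ}. Si--Zhang \cite{SZ} carried the method of \cite{PSSZ} to other surfaces in low cohomological degree, so we regard Corollary \ref{cor0.2} mainly as an illustration. For the open set $U$, stabilization has been studied by Vakil--Wood \cite{VW}, Tommasi \cite{To}, Howe \cite{Ho} and Aumonier--Das \cite{AD}. In particular, Howe proved that weighted Euler characteristics with coefficients in $V_\lambda$ stabilize, with limits modelled on the Euler products of Poonen \cite{Po}. Those results do not see the singular members, which contribute to intersection cohomology. The intersection cohomology of secant varieties of curves was computed by Brogan \cite{Bro}.

\section{Self-dual classes}\label{sec1}

\subsection{Weights and duality}

Let $\BF$ be a finite field. We fix a prime $\ell$ invertible in $\BF$ and an identification $\overline{\BQ}_\ell\simeq\BC$. For a separated $\BF$-scheme $Y$ of finite type, let $K(Y)$ be the Grothendieck group of mixed $\ell$-adic complexes. A class $A\in K(Y)$ is determined by its Frobenius traces $A(z)$ at the points $z\in Y(\BF')$, as $\BF'$ runs over the finite extensions of $\BF$ \cite[Th\'eor\`eme 1.1.2]{La}. We often describe classes by these traces.

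Set $R:=K(\mathrm{Spec}\,\BF)$, and let $u\in R$ be the rank one class with trace $|\BF'|^{1/2}$. It has weight $1$. We write $[Y]\in R$ for the class of $R\Gamma_c(Y)$. An intersection complex $\IC(\CL)$ is normalized so that it restricts to $\CL$ in degree zero.

The group $K(Y)$ is free on the simple perverse sheaves, and each of these is pure \cite[Section 5.3]{BBD}. By a theorem of Gabber, a perverse sheaf that is pure of weight $0$ and its Verdier dual have complex conjugate traces \cite[Lemma 1.8.1]{Ka}. Hence the involution $\dagger$ of $K(Y)$ defined by
\[
P^\dagger:=u^{-2w}P\qquad(P\text{ simple perverse of weight }w)
\]
satisfies
\begin{equation}\label{dagger}
A^\dagger(z)=\overline{(\BD A)(z)}.
\end{equation}
It follows that $\dagger$ commutes with proper pushforward and with external products. It also commutes with $u^{-e}g^*$ when $g$ is smooth of relative dimension $e$.

We call a class \emph{self-dual} if it is fixed by $\dagger$. We call it \emph{negative} (resp.\ \emph{non-positive}) if it is a $\BZ$-linear combination of simple perverse sheaves of weight $<0$ (resp.\ $\leq0$).

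\begin{lem}\label{lem1.1}
The following hold in $K(Y)$.
\begin{enumerate}
\item[(i)] Every class is uniquely the sum of a self-dual class and a negative class.
\item[(ii)] If $A^\dagger=-A$, then $A=N-N^\dagger$ for a unique negative class $N$.
\item[(iii)] The negative classes are spanned by the $j_!\CL$, where $j:T\hookrightarrow Y$ is nonsingular, connected and locally closed, and $\CL$ is a local system with pointwise weights $<-\dim T$. The same holds for non-positive classes with $\leq$.
\item[(iv)] Let $g:T\to Y$ be quasi-finite, with $T$ nonsingular and connected, and let $\CL$ be pointwise pure of weight $-\dim T$. The self-dual part of $g_!\CL$ is the intersection complex on $\overline{g(T)}$ that agrees generically with $g_!\CL$.
\end{enumerate}
\end{lem}

\begin{proof}
The involution fixes the basis elements of weight $0$ and exchanges those of weights $w$ and $-w$. This gives (i) and (ii).

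For (iii), the functor $j_!$ does not raise weights, so the listed classes are negative. Conversely, let $P$ be perverse and pure of weight $w$. On a stratum $T$ of an adapted stratification, its cohomology sheaves lie in degrees $\leq-\dim T$. They therefore have pointwise weights $\leq w-\dim T$.

For (iv), factor $g$ as a dense open immersion $j$ followed by a finite map. The strict support condition shows in the same way that $j_!\CL-\IC(\CL)$ is negative. Finite pushforward preserves weights and intersection complexes.
\end{proof}

By (iii), negativity is preserved by $g_!$ for $g$ quasi-finite. It is also preserved by $u^{-e}g^*$ when the fibers of $g$ have dimension at most $e$.

\subsection{Euler products}

The ring $R$ is a $\lambda$-ring whose Adams operation $\psi_k$ raises Frobenius to the $k$-th power. We put $\psi_k(y_i)=y_i^k$ and $\Exp:=\exp\sum_k\psi_k/k$, with inverse $\Log$. On $R$ the involution $\dagger$ replaces an eigenvalue $z$ by $1/\bar z$, so it commutes with $\Exp$. The \emph{weight polynomial} $R\to\BZ[t^{\pm1}]$ replaces an eigenvalue of weight $k$ by $t^k$. It is a map of $\lambda$-rings, and it turns $\dagger$ into $t\mapsto t^{-1}$.

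In a product $\prod_x$ over closed points, the factor at $x$ is always evaluated over the residue field of $x$, with each $y_i$ replaced by $y_i^{\deg x}$. With this convention, a series $\alpha\in R[[y]]$ with constant term $1$ satisfies
\begin{equation}\label{euler}
\prod_{x\in Y}\alpha=\Exp\big([Y]\cdot\Log\alpha\big).
\end{equation}
Indeed, the logarithms of both sides equal $\sum_k\frac1k\,\#Y(\BF_k)\,\psi_k(\Log\alpha)$, where $\BF_k$ is the extension of degree $k$.

\subsection{Cones}\label{sec1.3}

Let $Y$ be an irreducible projective variety, and let $\CL$ be a pure local system of weight $0$ on a dense open subset. We recall a standard consequence of hard Lefschetz and purity \cite{BBD}. The intersection complex with coefficients in $\CL$ on the affine cone over $Y$ has stalk $\bigoplus_j\Prim^j(Y,\CL)[-j]$ at the vertex, and $\Prim^j$ is pure of weight $j$. The weight polynomial of this stalk is therefore
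\[
\sum_j\dim\Prim^j(Y,\CL)\,(-t)^j.
\]

\section{Densities on Hilbert schemes}\label{sec2}

We fix $n$, $c$, $m$ and a number $s$ of variables $y_1,\dots,y_s$. From now on, all series in $y$ are taken modulo terms of degree greater than $m$. In this section $X$ is any nonsingular quasi-projective $n$-fold over $\BF$. No vector bundle appears.

\subsection{Factorizable classes}

For $\bk=(k_1,\dots,k_s)\in\BN^s$ with $|\bk|:=\sum k_i\leq m$, consider the closed subset
\[
\CH_\bk:=\{(\xi_1,\dots,\xi_s,Z):[Z]\leq\xi_1+\cdots+\xi_s\}\subset\prod_i\Sym^{k_i}X\times\bigsqcup_{l\leq|\bk|}\Hilb^l(X).
\]
Here $[Z]$ is the cycle of $Z$. The length $l=l(Z)$ is locally constant on $\CH_\bk$.

For $\bk\neq0$, the \emph{punctual locus} $\CP_\bk\subset\CH_\bk$ is the closed subset where $\xi_i=k_ix$ for a single point $x$. Up to a universal homeomorphism, it parameterizes the pairs $(x,Z)$ with $Z$ supported at $x$ and $l(Z)\leq|\bk|$. We allow $Z=\emptyset$.

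A point $(\xi,Z)\in\CH_\bk(\BF')$ has a component at each closed point $x\in X_{\BF'}$ in the support of $\xi$. This component is a point $(x,Z_x)$ of some $\CP_{\bk_x}$, defined over the residue field of $x$.

\begin{lem}\label{lem2.1}
Given classes $b_\bk\in K(\CP_\bk)$ for $\bk\neq0$, there are unique classes $B_\bk\in K(\CH_\bk)$ with
\[
B_\bk(\xi,Z)=\prod_{x\in\mathrm{supp}\,\xi}b_{\bk_x}(x,Z_x).
\]
If $B_{\bk'}$ is self-dual whenever $|\bk'|<|\bk|$, then $B_\bk$ is self-dual on $\CH_\bk\setminus\CP_\bk$.
\end{lem}

\begin{proof}
Represent each $b_\bk$ by a graded sheaf. Stratify $\CH_\bk$ by the multiset of the vectors $\bk_x$ at the geometric points of $\xi$. Up to a universal homeomorphism, each stratum is the quotient of an open subset of a product of punctual loci by a free permutation action. The external product of the graded sheaves descends to the stratum, with the Koszul sign rule. Its trace is the stated product, because an operator that permutes $e$ tensor factors cyclically has the same supertrace as its $e$-th power on one factor.

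For the second claim, take a point $(\xi,Z)$ outside $\CP_\bk$. After extending the ground field we may assume that it is rational. Then $|\bk_x|<|\bk|$ for all $x$. Consider the product of Weil restrictions
\[
\prod_x\mathrm{Res}_{\BF(x)/\BF}\big(\CH_{\bk_x}\otimes\BF(x)\big).
\]
On the open subset where all geometric supports are disjoint, taking unions defines an \'etale map to $\CH_\bk$. The components of $(\xi,Z)$ give a rational point above it. The pullback of $B_\bk$ is the external product of the tensor inductions of the $B_{\bk_x}$, since the two classes have the same traces. Verdier duality commutes with \'etale pullback and with external products, compatibly with Frobenius. Hence
\[
(\BD B_\bk)(\xi,Z)=\prod_x(\BD B_{\bk_x})(x,Z_x)=\overline{B_\bk(\xi,Z)},
\]
and we conclude by \eqref{dagger}.
\end{proof}

\subsection{Densities}

Given classes $b_\bk$, write $b(x,Z):=\sum_\bk b_\bk(x,Z)\,y^\bk$. Here the constant term is $1$ for $Z=\emptyset$ and $0$ otherwise, and $b_\bk(x,Z)=0$ if $l(Z)>|\bk|$. Define
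\begin{equation}\label{a}
a(x,Z):=\sum_{Z'\supset Z}u^{-c(l(Z')-l(Z))}\,b(x,Z'),\qquad r(x,Z):=\frac{a(x,Z)}{a(x,\emptyset)},
\end{equation}
where $Z'$ runs over the subschemes supported at $x$. The sum is a pushforward from a nested Hilbert scheme, so the coefficients $a_\bk$ and $r_\bk$ are classes in $K(\CP_\bk)$.

We say that $Z$ has \emph{type at most $c$} if its dualizing module $\omega_Z$ is generated by $c$ elements.

\begin{defn}\label{def}
A \emph{density} assigns classes $b_\bk\in K(\CP_\bk)$ to every nonsingular quasi-projective $n$-fold over a finite extension of $\BF$. The assignment must be compatible with field extensions, \'etale pullback, and permutations of $y_1,\dots,y_s$. It must also satisfy the following.
\begin{enumerate}
\item[(D1)] Every $B_\bk$ is self-dual.
\item[(D2)] We have $b_\bk(x,\emptyset)=0$ for $\bk\neq0$, and $b_\bk(x,\{x\})=u^{-n}$ for $|\bk|=1$.
\item[(D3)] For $|\bk|\geq2$, the class $r_\bk$ is negative on the locus where $Z$ is non-empty and of type at most $c$.
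\end{enumerate}
\end{defn}

\begin{prop}\label{prop2.3}
A density exists.
\end{prop}

\begin{proof}
We first show that on each $X$ there is a unique system $(b_\bk)$ satisfying (D1), (D2) and the stronger form of (D3) in which the condition on the type is dropped. Condition (D2) settles the case $|\bk|=1$. It also settles the components with $l=0$, where $B_\bk$ vanishes. For the rest we use induction on $|\bk|$ and, for fixed $\bk$, descending induction on $l\geq1$.

Work on the part of $\CH_\bk$ of length $l$. There $B_\bk=B^\circ+b_\bk$, where $B^\circ$ is extended by zero from the complement of $\CP_\bk$ and is already known. By \eqref{a} we have $r_\bk=b_\bk+g$, where $g$ involves only smaller $|\bk|$, or the same $\bk$ and larger length. Thus we seek a negative class $r_\bk$ on $\CP_\bk$ with
\[
r_\bk-r_\bk^\dagger=(B^\circ-g)^\dagger-(B^\circ-g).
\]
The right-hand side is anti-invariant under $\dagger$. It is supported on $\CP_\bk$ by Lemma \ref{lem2.1}. So Lemma \ref{lem1.1}(ii) gives a unique solution.

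Uniqueness implies compatibility with field extensions and permutations. Now let $X\to X'$ be \'etale. Consider the open subset of $\CH_\bk(X)$ where this map is injective on the geometric support of $\xi$. It contains $\CP_\bk(X)$, and it is \'etale over $\CH_\bk(X')$. The pullback of the system on $X'$ therefore satisfies (D1) near $\CP_\bk(X)$. It satisfies (D1) elsewhere by Lemma \ref{lem2.1} and induction. It also satisfies (D2) and the stronger form of (D3). Hence it is the system on $X$.
\end{proof}

Every rational point of $X$ has an \'etale chart to $\BA^n$ that sends it to the origin. A nonsingular $d$-fold through the point can be taken to a coordinate subspace. So, for a given density, the three series
\begin{equation}\label{three}
\alpha:=a(x,\emptyset),\qquad
\varepsilon:=\sum_{Z\subset Y}u^{c\,l(Z)}b(x,Z),\qquad
\omega:=\sum_{Z}u^{c\,l(Z)}b(x,Z)
\end{equation}
are fixed elements of $R[[y]]$, independent of $X$ and $x$. Here $Z$ is supported at $x$, and $Y\subset X$ is any nonsingular $d$-fold through $x$.

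\subsection{Two examples}

\begin{prop}\label{prop2.4}
Let $(n,c,s)=(2,1,1)$, and assume that the characteristic is large with respect to $m$. Put $b_k(x,Z)=u^{-2k}$ if $l(Z)=k$, and $b_k(x,Z)=0$ otherwise. This is a density, and
\[
\Log\omega=\sum_{k\geq1}u^{k-2}y_1^k.
\]
\end{prop}

\begin{proof}
Condition (D1) holds because $\Hilb^k(X)$ is nonsingular of dimension $2k$, and (D2) is clear. For (D3) we use two dimension formulas. The punctual Hilbert scheme of length $k\geq 1$ has dimension $k-1$ \cite{Bri}. The punctual Quot scheme of length $e\geq1$ quotients of $\CO^{\oplus2}$ has dimension $2e-1$ \cite{EL}. For bounded length, both persist in large characteristic.

Let $Z$ have type $1$ and length $l\geq1$, and let $k=l+e\geq2$. The ideal of $Z$ has two generators, since $Z$ is Gorenstein of codimension two. The pairs $(x,Z)$ form a family of dimension at most $l+1$. Let $\delta$ be the dimension of the family of punctual $Z'\supset Z$ of length $k$. The weights of $a_k(x,Z)$ are at most $2\delta-2k-e$. By Lemma \ref{lem1.1}(iii), $a_k$ is negative provided that
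\[
2\delta<l+3e-1.
\]
If $e=0$, this holds because $\delta=0$ and $l\geq2$. If $1\leq e\leq l$, it follows from $\delta\leq2e-1$. If $e\geq l$, it follows from $\delta\leq l+e-1$.

The class $a_1$ is non-positive. The $y_1^k$-coefficient of $\alpha$ has weights at most $2(k-1)-3k<0$ for $k\geq1$. Dividing by $\alpha$ now gives (D3). The formula for $\omega$ is G\"ottsche's count of punctual Hilbert schemes \cite{Go}.
\end{proof}

\begin{prop}\label{prop2.5}
For $m=2$ and any $n,c,s$, there is a density with
\[
\Log\omega=u^{-d}h_1+(1+u^2+\cdots+u^{2c-2})\,h_2.
\]
\end{prop}

\begin{proof}
Let $|\bk|=2$. The part of $\CH_\bk$ of length $2$ is universally homeomorphic to $\Hilb^2(X)$ or to $\mathrm{Bl}_\Delta X^2$. There we take $b_\bk=u^{-2n}$. In length $1$ we take $b_\bk=\beta u^{-n}$, where $\beta:=-\sum_{i=1}^{d-1}u^{2i-d}$ is self-dual. Then (D1) holds.

Condition (D3) holds in length $2$ because the punctual locus has dimension $2n-1$. In length $1$ we have
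\[
u^nr_\bk=\beta+u^{-n-c}\big([\BP^{n-1}]-\mu\big),
\]
where $\mu$ is the $y^\bk$-coefficient of $h_1^2$. The class $\beta$ cancels all terms of non-negative weight, so (D3) holds here too. Finally,
\[
\omega=1+u^{-d}h_1+\big(u^{-2d}[\BP^{n-1}]+u^{-d}\beta\big)h_2,
\]
and the last coefficient equals $u^{-2d}+1+u^2+\cdots+u^{2c-2}$.
\end{proof}

\section{Intersection complexes of secant varieties}\label{sec3}

In this section $X$ is projective and geometrically connected over $\BF$, and $E$ satisfies (a). We fix a density. Sums over $\lambda$ run over the partitions with $|\lambda|\leq m$ and at most $s$ parts.

\subsection{The scheme of a functional}

If $Z$ and $Z'$ have length at most $m$, then (a) and the exact sequence
\[
0\to\CO_{Z\cup Z'}\to\CO_Z\oplus\CO_{Z'}\to\CO_{Z\cap Z'}\to0
\]
give $\langle Z\rangle\cap\langle Z'\rangle=\langle Z\cap Z'\rangle$. Hence, if $\varphi\in W^\vee$ lies in some $\langle Z\rangle$ with $l(Z)\leq m$, there is a smallest such subscheme $Z(\varphi)$. By uniqueness, it is defined over the same finite field as $\varphi$.

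We have $\langle Z\rangle=\mathrm{Hom}(E,\omega_Z)$, and the submodules of $\omega_Z$ are the $\omega_{Z'}$ with $Z'\subset Z$. So $Z=Z(\varphi)$ if and only if $\varphi:E\to\omega_Z$ is onto. In particular, $Z(\varphi)$ has type at most $c$.

The pairs $(Z,\varphi)$ with $Z=Z(\varphi)$ reduced of length $k$ form a nonsingular variety of dimension $k(n+c)$. It maps injectively onto a dense subset of $\Sigma_k$. Its $\mathfrak{S}_k$-cover given by ordering $Z$ is geometrically connected. Therefore
\[
I_\lambda:=u^{-k(n+c)}\,\IC(\Sigma_k,\rho_\lambda)\in K(W^\vee),\qquad k=|\lambda|,
\]
is $(-1)^{dk}$ times the class of a geometrically simple perverse sheaf of weight $0$. For $\lambda=\emptyset$ it is the skyscraper sheaf at the origin.

\subsection{The product formula}

Let $\pi:\BE_\bk\to\CH_\bk$ be the vector bundle with fibers $\langle Z\rangle$, of rank $cl$. It is closed in $\CH_\bk\times W^\vee$, so the projection $p:\BE_\bk\to W^\vee$ is proper. By (D1), the series
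\begin{equation}\label{G}
G:=\sum_\bk p_!\big(u^{-cl}\pi^*B_\bk\big)\,y^\bk
\end{equation}
has self-dual coefficients. Using Lemma \ref{lem1.1}(i), write
\begin{equation}\label{kappa}
[X]\cdot\Log\alpha=\kappa+\nu,
\end{equation}
where $\kappa$ has self-dual coefficients and $\nu$ has negative coefficients. Neither series depends on $E$.

\begin{thm}\label{thm3.1}
We have $\sum_\lambda I_\lambda\, s_\lambda=\Exp(-\kappa)\cdot G$.
\end{thm}

\begin{proof}
Both sides are self-dual. By Lemma \ref{lem1.1}(i), it is enough to show that their difference is negative.

The value $G(\varphi)$ vanishes unless $Z:=Z(\varphi)$ is defined. In that case it is the sum of $u^{-c\,l(Z')}B_\bk(\xi,Z')y^\bk$ over all $(\xi,Z')$ with $Z'\supset Z$. This sum factors over the closed points of $X$:
\[
G(\varphi)=u^{-c\,l(Z)}\prod_{x\in X}a(x,Z_x)=\Exp\big([X]\Log\alpha\big)\cdot u^{-c\,l(Z)}\prod_{x\in Z}r(x,Z_x).
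\]
Thus
\begin{equation}\label{GQ}
\Exp(-\kappa)\,G=\Exp(\nu)\,Q,\qquad Q(\varphi):=u^{-c\,l(Z)}\prod_{x\in Z}r(x,Z_x).
\end{equation}

We now describe the coefficients $Q_\bk$ as classes. Note that $r_\bk(x,\emptyset)=0$ for $\bk\neq0$. Apply the first part of Lemma \ref{lem2.1} to the $r_\bk$, and call the resulting classes $B'_\bk$. Let $\BE_\bk^\circ\subset\BE_\bk$ be the constructible set of triples $(\xi,Z,\varphi)$ such that $Z=Z(\varphi)$ and $\mathrm{supp}\,Z=\mathrm{supp}\,\xi$. The map $p$ has finite fibers on $\BE^\circ_\bk$, and
\[
Q_\bk=p_!\big(u^{-cl}\pi^*B'_\bk\big|_{\BE_\bk^\circ}\big).
\]

On $\BE_\bk^\circ$, every $Z_x$ is non-empty and of type at most $c$. Each factor $r_{\bk_x}$ is then non-positive, and it is negative if $|\bk_x|\geq2$, by (D2) and (D3). Represent these classes by graded sheaves that obey the bounds of Lemma \ref{lem1.1}(iii) stratum by stratum. In an external product, both the weights and the dimensions of strata add. Hence the part of $\BE_\bk^\circ$ where some $|\bk_x|\geq2$ contributes a negative class to $Q_\bk$.

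On the remaining part, $Z$ consists of $k=|\bk|$ distinct points, and $\xi$ divides them into subsets of sizes $k_1,\dots,k_s$. This part is nonsingular of dimension $k(n+c)$, and the class on it is $u^{-k(n+c)}$. Its pushforward is generically the local system of the permutation representation $M^\bk$ of $\mathfrak{S}_k$. By Young's rule,
\[
\sum_{|\bk|=k}M^\bk y^\bk=\sum_{|\lambda|=k}\rho_\lambda\,s_\lambda.
\]
Lemma \ref{lem1.1}(iv) now shows that $Q-\sum_\lambda I_\lambda s_\lambda$ is negative.

In particular $Q$ is non-positive. Since $\Exp(\nu)-1$ is negative, so is $\Exp(\nu)Q-Q$. The theorem follows from \eqref{GQ}.
\end{proof}

\section{Proof of the main theorems}\label{sec4}

\subsection{Positivity and reduction modulo $p$}\label{sec4.1}

We first justify the claim about $m$-positivity made in Section \ref{sec0.1}. Over $\BC$, let $E=E_0\otimes A^k$ with $A$ ample and $k\gg0$. Condition (a) follows from Serre vanishing. The Koszul complex shows that $|\chi(\CO_{X_f})|$ grows like $k^n$. By the Lefschetz theorem for ample vector bundles, the cohomology of $X_f$ outside $V$ is bounded. Hence $h^{d,0}(V)\to\infty$.

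Up to a Tate twist, $V$ is the vanishing cohomology of the hyperplane sections of $\BP(E)$. By \cite[Section 4.4]{De}, it is absolutely irreducible, and its monodromy is either Zariski dense or, when $d$ is even, finite. Finite monodromy would preserve the Hodge decomposition, and so would force $V$ to have type $(d/2,d/2)$. This proves (b).

Now let $(X,E)$ be any $m$-positive pair. Spread it out over a finitely generated subring of $\BC$, and specialize at a general closed point. The residue characteristic may be taken as large as we like. Condition (a) is preserved, and so are the finitely many intersection Betti numbers that we consider \cite[Section 6]{BBD}. By generic base change, the dimensions of the spaces of geometric homomorphisms between the $V_\lambda$ with $|\lambda|\leq m$ are preserved as well. These local systems are pure, hence geometrically semisimple. They therefore remain geometrically irreducible and pairwise non-isomorphic. We call such a specialization a \emph{good reduction}.

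\subsection{The Macdonald formula}

Fix a good reduction and a density. Let $\widehat U\subset W$ be the cone over $U$, and define classes on $\widehat U$ by
\[
\bV:=(-1)^du^{-d}\,V,\qquad \bV_\lambda:=(-1)^{d|\lambda|}u^{-d|\lambda|}\,V_\lambda.
\]
Here $V_\lambda$ is regarded as a summand of $V^{\otimes|\lambda|}$, so these classes have pointwise weight $0$. Let $\IC(\bV_\lambda)\in K(W)$ be the corresponding intersection complexes, with the same signs and twists.

Littlewood's identities \cite{Li,KT} for orthogonal and symplectic characters state that
\[
\sum_\lambda \mathrm{o}_\lambda(V)\,s_\lambda=\Exp(Vh_1-h_2),\qquad
\sum_\lambda\mathrm{sp}_\lambda(V)\,s_\lambda=\Exp(Vh_1-e_2)
\]
in degrees at most $\frac12\mathrm{rk}\,V$, where $e_2=s_{(1,1)}$. Negating the alphabet $y$ plethystically sends $e_2$ to $h_2$, and sends $s_\lambda$ to $(-1)^{|\lambda|}s_{\lambda'}$. For either parity of $d$ we thus have
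\begin{equation}\label{little}
\sum_\lambda\bV_\lambda\, s_\lambda=\Exp(\bV h_1-h_2).
\end{equation}

Let $\kappa_1\in R$ be the self-dual part of $u^{-n-c}[X]$. It is the $h_1$-coefficient of $\kappa$.

\begin{thm}[Macdonald formula]\label{thm4.1}
We have $\kappa=\kappa_1h_1+h_2$. For every $f\in W(\BF')$, including $f=0$, we have
\[
\sum_\lambda\IC(\bV_\lambda)(f)\,s_\lambda=\Exp(-\kappa_1h_1-h_2)\cdot\prod_{x\in X_f}\ \sum_{Z\subset X_f}u^{c\,l(Z)}\,b(x,Z),
\]
where the inner sum runs over the finite subschemes supported at $x$.
\end{thm}

\begin{proof}
Fix a non-trivial additive character $\psi$ of $\BF$, extended to $\BF'$ by the trace. For $A\in K(W^\vee)$, let $\widehat A\in K(W)$ be the class with traces
\[
\widehat A(f)=\sum_\varphi A(\varphi)\,\psi(\varphi(f)).
\]
Up to sign this is induced by the Fourier--Deligne transform, which is an equivalence on perverse sheaves \cite{La}. So $\pm\widehat I_\lambda$ is the class of a geometrically simple perverse sheaf. That sheaf is geometrically constant only for $\lambda=\emptyset$.

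\smallskip
\emph{Step 1: the transform of $G$.} The sum of $\psi(\varphi(f))$ over $\varphi\in\langle Z\rangle$ equals $u^{2c\,l(Z)}$ if $Z\subset X_f$, and is zero otherwise. By \eqref{G} and (D2),
\begin{equation}\label{Ghat}
\widehat G(f)=\prod_{x\in X_f}\ \sum_{Z\subset X_f}u^{c\,l(Z)}\,b(x,Z).
\end{equation}
Theorem \ref{thm3.1} gives $\sum_\lambda\widehat I_\lambda s_\lambda=\Exp(-\kappa)\,\widehat G$. It remains to determine $\kappa$ and to prove that $\widehat I_\lambda=\IC(\bV_\lambda)$. By simplicity, the second statement can be checked on $\widehat U$. There, \eqref{euler}, \eqref{three} and \eqref{Ghat} yield
\begin{equation}\label{generic}
\sum_\lambda\widehat I_\lambda(f)\,s_\lambda=\Exp\big([X_f]\Log\varepsilon-\kappa\big).
\end{equation}

\smallskip
\emph{Step 2: degree one.} By (D2), $\Log\varepsilon$ begins with $u^{-d}h_1$. So on $\widehat U$ we have
\[
\widehat I_{(1)}=u^{-d}[X_f]-\kappa_1.
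\]
The local systems $H^i(X_f)$ have distinct weights, so $V$ occurs on the right-hand side. The left-hand side is simple up to sign. Hence $\widehat I_{(1)}=\bV$ on $\widehat U$, and $u^{-d}[X_f]=\bV+\kappa_1$. Substituting into \eqref{generic} and using \eqref{little}, we obtain
\begin{equation}\label{compare}
\sum_\lambda\widehat I_\lambda\big|_{\widehat U}\,s_\lambda=\Big(\sum_\lambda\bV_\lambda s_\lambda\Big)\cdot\Exp(\bV\eta+\gamma),
\end{equation}
where
\[
\eta:=u^d\Log\varepsilon-h_1,\qquad\gamma:=\kappa_1(h_1+\eta)+h_2-\kappa.
\]
These are symmetric series over $R$ of order at least two.

\smallskip
\emph{Step 3: $\eta=\gamma=0$.} Suppose not. Choose $\lambda$ of minimal size such that the $s_\lambda$-coefficients $\eta_\lambda,\gamma_\lambda\in R$ are not both zero. Then $|\lambda|\geq2$, and \eqref{compare} gives
\[
\widehat I_\lambda\big|_{\widehat U}=\bV_\lambda+\eta_\lambda\bV+\gamma_\lambda.
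\]
The local systems $V_\lambda$, $V$ and $\overline{\BQ}_\ell$ are geometrically irreducible and pairwise non-isomorphic. The right-hand side therefore involves at least two simple perverse sheaves, while the left-hand side involves at most one. This is a contradiction.

Thus $\kappa=\kappa_1h_1+h_2$, and $\widehat I_\lambda=\bV_\lambda$ on $\widehat U$ for all $\lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{thm0.1}}

Choose a good reduction and a density, which exists by Proposition \ref{prop2.3}. Put $f=0$ in Theorem \ref{thm4.1}. Since $X_0=X$, formulas \eqref{euler} and \eqref{three} give
\begin{equation}\label{vertex}
\sum_\lambda\IC(\bV_\lambda)(0)\,s_\lambda=\Exp\big([X]\Log\omega-\kappa_1h_1-h_2\big).
\end{equation}

We take weight polynomials. By Section \ref{sec1.3}, the left-hand side becomes $\sum_\lambda\Pi_\lambda(t)s_\lambda$. The class $[X]$ becomes $P_X(t)$. By Poincar\'e duality, $\kappa_1$ becomes
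\[
(-1)^db_d+\sum_{i<d}(-1)^ib_i\,(t^{d-i}+t^{i-d})=t^{-d}P_X(t)-A_X(t).
\]
The series $\Log\omega$ becomes $t^{-d}h_1+L$, where $L$ has order at least two in $y$ and coefficients in $\BZ[t^{\pm1}]$. This is the formula of the theorem in the variables $y_1,\dots,y_s$, with $L$ in place of $L_{n,c}$.

So far $L$ may depend on the finite field and the density. To remove this dependence, fix an $m$-positive bundle of rank $c$ on $\BP^n$, and choose the residue characteristic so large that this pair also has good reduction. The formula for $\BP^n$, with the same density, expresses $P_{\BP^n}(t)\,L$ through intersection Betti numbers over $\BC$. So $L$ is independent of all choices, and it is compatible with increasing $m$ and $s$. This defines $L_{n,c}$.

The same formula shows that $P_{\BP^n}(t)\,L$ contains no negative powers of $t$. Since $P_{\BP^n}(0)=1$, neither does $L$. The term of degree two is given by Proposition \ref{prop2.5}. \qed

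\subsection{Proof of Corollary \ref{cor0.2}}

By the preceding proof, any density computes $L_{n,c}$. The first claim therefore follows from Proposition \ref{prop2.4}.

For the second, write $y=y_1$. We have $\CL=V\oplus H^1(X)$, and $\wedge^iV=\bigoplus_kV_{(i-2k)}$ for $i\leq m$. Passing from the $V_{(i)}$ to the $\wedge^i\CL$ thus multiplies the generating series by $\Exp(y^2-b_1y)$. Passing from $\Prim$ to $\IH$ multiplies it by $\Exp(t^2)$, in degrees $j\leq\dim|E|$. In the stated range we get
\[
\sum_{i,j}n_E^{i,j}(-y)^i(-t)^j=\Exp\Big(t^2-(t^{-1}+t)\,y+P_X(t)\sum_{k\geq1}t^{k-2}y^k\Big).
\]
Replacing $(y,t)$ by $(-q,-t)$ gives the product. \qed

\subsection{Proof of Theorem \ref{thm0.3}}

Choose an $m$-positive bundle $E'$ of rank $c$ on $X$, and reduce $(X,E,E')$ simultaneously. The series $\kappa$ of \eqref{kappa} does not depend on the bundle. So Theorem \ref{thm4.1} for $E'$ gives $\kappa=\kappa_1h_1+h_2$. Theorem \ref{thm3.1} for $E$ then gives
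\[
\sum_\lambda I_\lambda(0)\,s_\lambda=\Exp(-\kappa)\,G(0).
\]

By \eqref{G}, $G(0)$ is the pushforward of $\sum_\bk u^{-cl}B_\bk y^\bk$ to a point. Since $\CH_\bk$ is projective and $B_\bk$ is self-dual, $G(0)^\dagger$ is the pushforward of $\sum_\bk u^{cl}B_\bk y^\bk$. This equals $\Exp([X]\Log\omega)$. Hence $\sum_\lambda I_\lambda(0)^\dagger s_\lambda$ is the right-hand side of \eqref{vertex}. By Section \ref{sec1.3}, the weight polynomial of $I_\lambda(0)^\dagger$ is the polynomial in the statement. \qed

\subsection{Final remarks}

\subsubsection{The range}

For $\CO_{\BP^2}(k)$ with $k\geq4$, Corollary \ref{cor0.2} applies to $i\leq(k+1)/2$ and to all $j$ up to the middle degree. It complements the range $i+j\leq2k-4$ of \cite{PSSZ}, and neither range contains the other. By a computation of Yuan recalled in \cite{PSSZ}, the product formula fails in total degree $2k-2$. So the length $2m$ in (a) cannot be replaced by a sublinear function of $m$. We do not know the best constant.

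Comparing Theorems \ref{thm0.1} and \ref{thm0.3}, we also see that $\Prim^j(|E|,V_\lambda)=0$ for $j>|\lambda|(n+c)$ when $E$ is $|\lambda|$-positive. This bound does not grow with $\dim|E|$.

\subsubsection{The universal series}

The recursion in Proposition \ref{prop2.3} determines $L_{n,c}$, and so does the single case $X=\BP^n$. We have evaluated the series only in degree two and for exterior powers on surfaces. We do not have a closed formula in general. The most interesting open case for enumerative geometry is $L_{3,2}(t;y_1,0,\dots)$, which governs the numbers \eqref{BPS} for curves in threefolds.

\subsubsection{Cohomology classes}

Our arguments compute Betti numbers and, through \eqref{vertex}, Frobenius eigenvalues. They do not construct cohomology classes. For del Pezzo surfaces, the factors of the product correspond to tautological generators \cite{PSSZ,Zh2}. Finding generators that match the factors in Theorem \ref{thm0.1} would give an analog of $P=C$ in all dimensions.

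\end{document}
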